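\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\calO}{\mathcal O}

\begin{document}

\title[On the number of genus 2 pencils]{On the number of genus 2 pencils on a surface of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex surface of general type has at most 191 pencils of curves of genus 2, and we describe the surfaces that attain this bound. A minimal surface with more than one such pencil has one of twelve triples of invariants $(K^2,p_g,q)$, and we find the largest number of pencils for each triple.

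For $p_g=0$ there is exactly one minimal surface with more than one genus 2 pencil. It is Godeaux's quotient of the Fermat quintic, which has five.
\end{abstract}

\maketitle

Let $S$ be a minimal complex projective surface of general type. A \emph{genus $2$ pencil} on $S$ is a rational map $f:S\dashrightarrow T$ onto a smooth curve whose general fibre, once the base points are resolved, is a smooth connected curve of genus 2. Two such maps are identified if they have the same fibres. We write $\nu(S)$ for the number of genus 2 pencils on $S$.

These pencils are the usual reason why the bicanonical map fails to be birational. By the work of Bombieri \cite{Bo} and Reider \cite{Rd} they are the only reason when $K_S^2\ge 10$. The pairs $(S,f)$ are well understood thanks to Horikawa \cite{H2}, Xiao \cite{X2}, and Catanese and Pignatelli \cite{CP}. To pass from pairs to surfaces one must know when $f$ is unique, and how large $\nu(S)$ can be when it is not.

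This problem was taken up by Xiao in \cite[\S 6]{X2}. The index theorem confines it to small invariants, and for large $p_g$ the surfaces in question are explicit double covers. When $p_g\le 1$ the bicanonical map may have high degree, or have a curve as its image, and different pencils may come from different involutions. Recently F.~Catanese and N.~Ruhland \cite{CR} studied the genus 2 pencils of the surfaces with $p_g=K_S^2=1$, by means of the conics tangent to a plane cubic.

We solve the problem for all values of the invariants.

\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type with $\nu(S)\ge 2$. Then $(K_S^2,p_g(S),q(S))$ appears in the following table, and $\nu(S)\le \nu_{\max}$:
\[
\begin{array}{|c|ccc|cccc|c|ccc|c|}
\hline
K_S^2      &1&1 &1  &2&2&2&2 &3&4&4&4&8\\
p_g(S)     &0&1 &2  &1&1&2&3 &3&2&2&4&4\\
q(S)       &0&0 &0  &0&1&0&0 &0&1&2&0&4\\
\hline
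\nu_{\max} &5&48&191&2&2&6&28&3&2&2&2&2\\
\hline
\end{array}
\]
Each of the twelve bounds is attained.
\end{theorem}

For $p_g=0$ we identify the surface. Let $\zeta$ be a primitive fifth root of unity, and let $S_G$ be Godeaux's surface, the quotient of $x_1^5+x_2^5+x_3^5+x_4^5=0$ by the free action $x_i\mapsto\zeta^ix_i$.

\begin{theorem}\label{pg0}
A minimal surface of general type with $p_g=0$ has at most one genus $2$ pencil, unless it is isomorphic to $S_G$. The surface $S_G$ has exactly five.
\end{theorem}

The columns with $p_g\ge 2$ are the easier ones and overlap with Xiao's work. We prove them for completeness and claim no priority for them. As far as we know, the sharp bounds for $p_g\le 1$ and Theorem \ref{pg0} are new, and so is the resulting optimal bound for all surfaces.

Every pencil has a hyperelliptic involution, which acts trivially on $H^0(2K_S)$. The pencils with a given involution are controlled by an adjoint linear system on the quotient. This is the system used to study a single involution in \cite{CCM} and \cite{CMP}, and we compute its dimension from the fixed point formulas of \cite{MP} and \cite{B}. The main work is to compare two different involutions.

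Section 1 contains the preliminaries. In \S 2 we count the pencils with a given involution and prove the bounds for $\chi(\calO_S)\ge 2$. In \S 3 we treat $\chi(\calO_S)=1$ and identify $S_G$. Section 4 gives surfaces that attain the bounds, and \S 5 draws some consequences.

\section{Notation and set up}

We write $K=K_S$ and $\chi=\chi(\calO_S)\ge1$. Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. A pencil is often denoted by its general member $F$, and a curve is \emph{vertical} for $F$ if its components lie in fibres. A minimal surface of general type with $K^2=1$ and $p_g=0$ is a \emph{numerical Godeaux surface}. For double covers see \cite{BHPV}, and for weak del Pezzo surfaces and their root systems see \cite[Ch.~8]{Do}.

We use the following known results.
\begin{itemize}
\item[(K1)] If $q(S)>0$, then $K^2\ge 2p_g\ge 2\chi$ \cite{De}.
\item[(K2)] The bicanonical image of $S$ is a surface unless $S$ is a numerical Godeaux surface \cite{X1}.
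\item[(K3)] If $K^2=1$ and $p_g>0$, then $\mathrm{Pic}(S)$ has no torsion \cite{C1}, \cite{H1}.
\item[(K4)] If $(K^2,p_g)=(2,3)$, the canonical map is a double cover of $\pp^2$ branched along an octic. If $(K^2,p_g)=(1,2)$, then $|K|$ is a genus 2 pencil, and the bicanonical map is a double cover of a quadric cone, branched at the vertex and along a quintic section that misses the vertex. In both cases the branch curve is reduced with at most simple singularities, and every such curve occurs \cite{H1}.
\item[(K5)] If $K^2=2$ and $p_g=q=1$, the Albanese fibres have genus 2 \cite{C2}.
\item[(K6)] The torsion group of a numerical Godeaux surface has order at most 5. If the order is 5, the canonical model of the associated \'etale cover is a canonically embedded quintic in $\pp^3$, on which $\zz_5$ acts freely by $x_i\mapsto\zeta^ix_i$ \cite{Mi}, \cite{Re}.
\end{itemize}

\subsection{Base points and intersection numbers.}

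\begin{lemma}\label{K1}
Assume that $K^2=1$.
\begin{itemize}
\item[$a)$] If $M\equiv K$ and $h^0(M)\ge2$, then $p_g=2$ and $M\sim K$.
\item[$b)$] Assume that $p_g=0$, and let $|M|$ be a linear system of positive dimension without fixed part. Then $KM\ge2$. If $KM=2$ and $M^2=0$, then $|M|$ is a genus $2$ pencil.
\end{itemize}
\end{lemma}
\begin{proof}
$a)$ By (K1) we have $q=0$, so $\eta=M-K$ is a torsion class. If $\eta=0$, then $p_g=2$ by Noether's inequality. If $\eta\ne0$, then $p_g=0$ by (K3). The \'etale cover defined by $\eta$ has $K^2=\chi$, so it is regular by (K1). Hence $h^0(K+\eta)=\chi=1$, a contradiction.

$b)$ If $KM=1$, then $M^2$ is odd and non-negative. The index theorem gives $M\equiv K$, against $a)$. If $M^2=0$, then $|M|$ is free and composed with a fibration. A fibre has positive even canonical degree, so $M$ is a single fibre when $KM=2$.
\end{proof}

\begin{lemma}\label{bp}
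A genus $2$ pencil has no base points, unless $(K^2,p_g)=(1,2)$ and it is the canonical pencil.
\end{lemma}
\begin{proof}
Let $m_i$ be the multiplicities of $F$ at the base points, including the infinitely near ones. Then $KF+\sum m_i=2$ and $F^2=\sum m_i^2$. Since $KF>0$, a base point forces $KF=F^2=1$, and the pencil is then rational. By the index theorem $K^2=1$ and $F\equiv K$, so Lemma \ref{K1} applies.
\end{proof}

The hyperelliptic involutions of the members of a genus 2 pencil define a birational involution of $S$. It is biregular, because $S$ is minimal of general type. We call it the \emph{involution of the pencil}. Its quotient is birationally ruled over the base of the pencil.

\begin{lemma}\label{index}
Let $F_1,\dots,F_r$, $r\ge2$, be distinct genus $2$ pencils without base points, and let $n\ge1$ be the smallest of the numbers $F_iF_j$, $i\neq j$.
\begin{itemize}
\item[$a)$] We have $(r-1)nK^2\le 4r$. If equality holds, then $F_iF_j=n$ for all $i\ne j$, and $\sum F_i$ is numerically proportional to $K$.
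\item[$b)$] If $F_1F_2=1$, then $S$ is a product of two curves of genus $2$.
\item[$c)$] If $F_1F_2=2$, then either the two pencils have the same involution, or $(K^2,p_g,q)$ is $(4,2,1)$ or $(4,2,2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $a)$ is the index theorem for $K$ and $\sum F_i$. Let $T_i$ be the base of $F_i$. The map $S\to P=T_1\times T_2$ has degree $F_1F_2$, which gives $b)$.

In case $c)$ both $T_i$ have genus at most 1. If both are rational, the covering involution is the involution of both pencils. Assume now that $T_1$ is elliptic, and let $\Delta\sim 2L$ be the branch curve. Each $E=T_1\times\{t\}$ satisfies $\Delta E=2$ and $E^2=0$. So $\Delta$ has multiplicity at most 3 at a point of $E$, with equality only if $E\subset\Delta$. Two consecutive triple points would give $(\Delta-E)E\ge4$. Hence $\Delta$ has only simple singularities, and the canonical class of the resolved cover is the pull-back of $K_P+L$.

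If $T_2=\pp^1$, then $K_P+L$ is numerically the sum of the fibres of the two projections. So $K^2=4$ and $\chi=2$, and $q=1$ by (K1). If $T_2$ is elliptic, then $L$ is nef and big and has degree 1 on both factors. The index theorem gives $L^2=2$, whence $K^2=4$ and $p_g=q=2$.
\end{proof}

In particular, if $\nu(S)\ge2$ and $S$ is not a product, then $K^2\le4$. If moreover $K^2\ge3$, any two pencils have intersection number 2.

\subsection{Involutions.}
Let $G\subset\mathrm{Aut}(S)$ be the finite subgroup that acts trivially on the vector space $H^0(2K)$. The hyperelliptic involution of a genus 2 curve fixes every quadratic differential. Restricting bicanonical sections to the general fibre, we see that \emph{the involution of every genus $2$ pencil belongs to $G$}.

Let $\sigma$ be any involution of $S$. Its fixed locus consists of a smooth curve $R$ and $k$ isolated points. Let $\varepsilon:\hat S\to S$ be the blow-up of these points and $\pi:\hat S\to W$ the quotient map. The surface $W$ is smooth, and the branch curve is a disjoint union
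\[
B+N_1+\dots+N_k\sim 2L,
\]
where $B$ is the image of $R$ and the $N_j$ are $(-2)$-curves. The anti-invariant part of $H^0(2K)$ has dimension $h=h^0(2K_W+L)$. We use the following formulas, due to Borrelli \cite[Proposition 1.2]{B}, who refined \cite[Proposition 2.1]{MP}:
\begin{equation}\label{fix}
\begin{split}
k&=K^2-2\chi+6\chi(\calO_W)-2h,\\
KR&=K^2+2\chi-2\chi(\calO_W)-2h.
\end{split}
\end{equation}

Set $D=2K_W+B$. Then $\pi^*K_W=\varepsilon^*(K-R)$ and $\pi^*D=2\varepsilon^*K$. So $D$ is nef and big, $D^2=2K^2$ and $DN_j=0$. If $\sigma\in G$ and $\chi(\calO_W)=1$, then \eqref{fix} and Kawamata--Viehweg vanishing give
\begin{equation}\label{adj}
K_WD=2-2\chi,\qquad m:=h^0(K_W+D)=K^2-\chi+2.
\end{equation}

Finally, let $\sigma\ne\sigma'$ be commuting involutions, and let $R,R',R''$ be the fixed curves of $\sigma,\sigma',\sigma\sigma'$. Linearize the action at a common fixed point. Exactly two of the three curves pass through the point, they meet transversally, and the point is an isolated fixed point of the remaining involution. For a component $\Gamma$ of $R''$, the Hurwitz formula for $\sigma|_\Gamma$ therefore gives
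\begin{equation}\label{klein}
R\Gamma+R'\Gamma\le 2g(\Gamma)+2 .
\end{equation}
If $\sigma$ does not preserve $\Gamma$, the left-hand side is zero.

\section{Proof of Theorem \ref{main}: part I}

In this section $\sigma\in G$ is an involution with rational quotient $W$. This is the only case in which $\sigma$ can belong to two pencils, because an irrational ruled surface has just one pencil of rational curves.

A genus 2 pencil without base points and with involution $\sigma$ descends to a ruling of $W$ whose general fibre $C$ satisfies
\begin{equation}\label{conic}
C^2=0,\qquad K_WC=-2,\qquad DC=2,\qquad N_jC=0\ \text{ for all } j.
\end{equation}
Distinct pencils give distinct classes $C$.

\begin{lemma}\label{contract}
Let $F$ be a genus $2$ pencil without base points and with involution $\sigma$. Assume that $m\ge1$.
\begin{itemize}
\item[$a)$] If $m\ge2$, then $F$ is the only genus $2$ pencil with involution $\sigma$.
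\item[$b)$] There is a birational morphism $\psi:W\to W_0$ onto a smooth surface, contracting only vertical curves orthogonal to $D$, such that
\[
|K_W+D|=|(m-1)C|+e_1+\dots+e_z .
\]
Here $e_1,\dots,e_z$ are the total transforms of the exceptional curves of the blow-ups that compose $\psi$.
\item[$c)$] The $N_j$ are disjoint from the exceptional locus of $\psi$. So the $Z_i=\pi^*e_i$ may be regarded as divisors on $S$. Their sum $Z$ is vertical and satisfies
\begin{equation}\label{3K}
3K\sim R+(m-1)F+Z,\qquad KZ=0,\qquad Z^2=-2z.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Since $(K_W+D)C=0$, every member of $|K_W+D|$ is vertical. So the moving part is $|(m-1)C|$. If $m\ge2$ it determines $C$, and no pencil has base points by Lemma \ref{bp}. This proves $a)$.

Let $A$ be the fixed part. By \eqref{adj} we have $D(K_W+D)=2m-2$, so $DA=0$. If $A\ne0$, the index theorem gives $A^2<0$, and some component $e$ of $A$ has $Ae<0$. As $De=Ce=0$, we get $K_We<0$ and $e^2<0$. Thus $e$ is a $(-1)$-curve. We contract it and repeat until the image of $A$ is zero. This defines $\psi$, and $A=K_W-\psi^*K_{W_0}=\sum e_i$, which proves $b)$.

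We have $Be_i=(D-2K_W)e_i=2$, so $\sum_j e_iN_j$ is even. The class $e_i+\frac12\sum_j(e_iN_j)N_j$ is non-zero and orthogonal to $D$. Hence its square $-1+\frac12\sum_j(e_iN_j)^2$ is negative. It follows that $e_iN_j=0$ for all $i,j$. So $N_j$ is not contracted by $\psi$ and does not meet the exceptional locus. Pulling back $b)$ gives \eqref{3K}.
\end{proof}

\begin{proposition}\label{same}
Assume that $\sigma$ is the involution of at least two genus $2$ pencils. Then $q=0$ and one of the following holds:
\begin{itemize}
\item[$i)$] $(K^2,p_g)=(1,2)$ or $(2,3)$;
\item[$ii)$] $K^2=p_g=1,2,3,4$, and $\sigma$ is the involution of at most $24,6,3,2$ pencils respectively.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{bp} we may assume that no pencil has base points. By Lemma \ref{contract} we have $m\le1$, that is, $K^2=\chi-2$ or $K^2=\chi-1$. So $q=0$ by (K1). Two of the pencils satisfy $FF'=2CC'\ge2$, whence $K^2\le4$ by Lemma \ref{index}.

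Let $m=0$, and suppose that $K^2\ge3$. Then $CC'=1$, so the two rulings define a birational morphism $W\to\pp^1\times\pp^1$. Let $e_i$ be its total exceptional divisors. We have
\[
K_W=-2C-2C'+\sum e_i,\qquad D=2C+2C'-\sum d_ie_i,\qquad d_i\ge0 .
\]
From $-2=D(K_W+D)=\sum d_i(1-d_i)$ we see that some $d_i$ is at least 2. Hence $2K^2=8-\sum d_i^2\le4$, a contradiction. This gives case $i)$.

Let $m=1$. Then $D=-\psi^*K_{W_0}$, so $W_0$ is a weak del Pezzo surface of degree $2K^2$. By \eqref{fix} and Lemma \ref{contract} it contains $k=4-K^2$ disjoint $(-2)$-curves $N_j$. Every ruling satisfying \eqref{conic} is orthogonal to $K_W+D\sim\sum e_i$, so it comes from $W_0$.

For $K^2=3,4$ the bounds follow from Lemma \ref{index}, $a)$. For $K^2=2$ there is an orthogonal basis $u_1,\dots,u_5$ of $K_{W_0}^\perp\otimes\mathbb Q$ in which the roots are $\pm u_i\pm u_j$ and the conic classes are $-\frac12K_{W_0}\pm u_i$. Six of the conic classes are orthogonal to the root $N_1$.

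For $K^2=1$ the class $C+K_{W_0}$ is a root of $K_{W_0}^\perp\cong E_7$ orthogonal to $N_1,N_2,N_3$. The roots orthogonal to $N_1$ form a system $D_6$, and those orthogonal to $N_1,N_2$ form $A_1+D_4$. So the roots orthogonal to all three form $D_4$ or $4A_1$, and there are at most 24 of them.
\end{proof}

\begin{lemma}\label{few}
If $\chi\ge3$, then $G$ contains at most one involution. If $\chi=2$, then at most two involutions belong to genus $2$ pencils, and if there are two then the bicanonical map is Galois with group $G\cong\zz_2^2$.
\end{lemma}
\begin{proof}
By (K2) the bicanonical image is a non-degenerate surface in $\pp^{K^2+\chi-1}$. If $d$ is the degree of the map, then $d(K^2+\chi-2)\le4K^2$, and $|G|$ divides $d$. So $|G|\le3$ for $\chi\ge3$, and $|G|\le d\le4$ for $\chi=2$. In the latter case $p_g\ge1$, and the involution of a pencil acts as $-1$ on $H^0(K)$. The product of two such involutions therefore does not belong to a pencil.
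\end{proof}

In case $i)$ of Proposition \ref{same} the pencils can be read off from the branch curve $\Delta$ of (K4).

\begin{proposition}\label{count}
$a)$ If $(K^2,p_g)=(2,3)$, then $\nu(S)$ is the number of singular points of $\Delta$. In particular $\nu(S)\le28$.

$b)$ If $(K^2,p_g)=(1,2)$, then $\nu(S)\le191$. Equality holds if and only if $\Delta$ is a union of five plane sections meeting in $20$ distinct points, no two of which lie on a line of the cone.
\end{proposition}
\begin{proof}
By Lemma \ref{few}, the involution of every pencil is the covering involution.

$a)$ Since $KF=2$, the image of $F$ is a line. So $F$ comes from the lines through a point $p$. Let $\mu\le3$ be the multiplicity of $\Delta$ at $p$. The normalized cover of a general such line has $8-2\lfloor\mu/2\rfloor$ branch points, so it has genus 2 exactly when $\mu\ge2$. A reduced octic has at most 28 singular points.

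$b)$ Let $Q$ be the cone. If $F$ is not the canonical pencil, then $2KF=4$, so $F$ maps onto an irreducible conic of $Q$. Thus $F$ comes from the plane sections through a subscheme $\xi$ of length 2 that misses the vertex and does not lie on a line of $Q$.

Conversely, take any such $\xi$. Blow up its two points, which may be infinitely near, and normalize the double cover after each step. Let $\mu_1,\mu_2\le3$ be the multiplicities of the successive branch curves at the two centres. The general member of the pencil has
\[
10-2\lfloor\mu_1/2\rfloor-2\lfloor\mu_2/2\rfloor
\]
branch points. So it has genus 2 exactly when both centres are singular points of the branch curve.

Let $s$ be the number of singular points of $\Delta$, and let $\delta=\sum\delta_p$ be the sum of their $\delta$-invariants. The curve $\Delta$ has arithmetic genus 16. It has at most five components, since it misses the vertex. Hence $s\le\delta\le20$.

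After blowing up a double point $p$, the branch curve has at most one singular point over $p$, and none if $\delta_p=1$. Over a triple point it has at most three, and then $\delta_p\ge3$. So at most $2(\delta-s)$ pencils have non-reduced $\xi$. Adding the canonical pencil, we find
\[
\nu(S)\le 1+\binom s2+2(20-s)\le191 .
\]
Equality requires $s=\delta=20$. Then $\Delta$ consists of five plane sections and has only nodes, and every pair of nodes that is not on a line of $Q$ gives one pencil.
\end{proof}

We can now prove the bounds of Theorem \ref{main} for $\chi\ge2$. Assume that $\nu(S)\ge2$.

If $\chi\ge3$, all the pencils have the same involution, and Propositions \ref{same} and \ref{count} apply. If $\chi=2$ and $K^2=1$, then $q=0$, and Lemma \ref{few} and Proposition \ref{same} give $\nu(S)\le2\cdot24$.

If $\chi=2$ and $K^2\ge2$, each involution belongs to at most one pencil, so $\nu(S)=2$. For $K^2=2$ we have $q=0$ by (K1). For $K^2\ge3$, Lemma \ref{index} gives $(K^2,p_g,q)=(4,2,1)$.

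\section{Proof of Theorem \ref{main}: part II}

In this section we assume that $\chi=1$ and $\nu(S)\ge2$. No pencil has base points, and by Proposition \ref{same} distinct pencils have distinct involutions.

If $K^2\ge3$, Lemma \ref{index} shows that either $S$ is a product or $(K^2,p_g,q)=(4,2,2)$, and that $\nu(S)=2$. If $K^2\le2$, the same lemma gives $FF'\ge3$ for any two pencils. By (K1) three cases remain.

We will use the following observation twice. If $FF'$ is odd, the involution of $F'$ cannot preserve the general member of $F$. Otherwise it would fix a point of $F\cap F'$ for general $F$ and $F'$, and such points are dense in $S$.

\subsection{The case $K^2=2$, $p_g=q=1$.}

\begin{proposition}
If $K^2=2$ and $p_g=q=1$, then $\nu(S)\le2$.
\end{proposition}
\begin{proof}
By Lemma \ref{index} we have $\nu(S)\le3$. Suppose that there are three pencils $F_i$, with involutions $\sigma_i$. Then $F_iF_j=3$ for $i\neq j$, and $F_1+F_2+F_3\equiv3K$. By (K5) we may assume that $F_1$ is the Albanese pencil, so that $F_2$ and $F_3$ are rational pencils.

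Each of $\sigma_2,\sigma_3$ preserves its own pencil and the Albanese pencil, hence all three. So they commute, and $\tau=\sigma_2\sigma_3\in G$ is an involution. Both factors act as $-1$ on $H^0(K)$ and on $H^0(\Omega^1_S)$. Therefore the quotient by $\tau$ has $p_g=q=1$, and by \eqref{fix} the fixed curve $R''$ of $\tau$ has $KR''=2$.

By the observation above, $\tau$ acts non-trivially on the bases of $F_2$ and $F_3$. So $R''F_2=R''F_3=0$, and $R''F_1=3KR''=6$. Hence $\tau$ preserves the general $F_1$ and has six fixed points on it, that is, $\tau=\sigma_1$. This is impossible, because $\sigma_1$ acts as $-1$ on $H^0(K)$.
\end{proof}

\subsection{The case $K^2=2$, $p_g=0$.}
Let $p_g=0$ and let $\sigma$ be the involution of a pencil. By \eqref{fix} we have $k=K^2+4$ and $KR=K^2$. By \eqref{3K} we have $(3K-R)^2=-2z$, so $R^2=-3K^2-2z$. The Lefschetz formula shows that the trace of $\sigma$ on $H^2(S,\mathbb Q)$ is
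\[
k-KR-R^2-2=2+3K^2+2z .
\]
Since $b_2(S)=10-K^2$, we obtain
\begin{equation}\label{zbound}
z\le4-2K^2,
\end{equation}
with equality if and only if $\sigma$ acts trivially on $H^2(S,\mathbb Q)$. This also recovers Xiao's bound $K^2\le2$ from \cite{X2}.

\begin{proposition}
If $K^2=2$ and $p_g=0$, then $\nu(S)\le1$.
\end{proposition}
\begin{proof}
Suppose that $F,F'$ are two pencils, with involutions $\sigma,\sigma'$ and fixed curves $R,R'$. By \eqref{zbound} both involutions are numerically trivial, and
\[
R\sim3K-2F,\qquad R'\sim3K-2F' .
\]
So each involution preserves the other pencil, and they commute. From $0\le RF'=6-2FF'$ we get $FF'=3$. Hence $\tau=\sigma\sigma'$ acts non-trivially on both bases, and its fixed curve $R''$ is vertical for both pencils.

By \eqref{fix} we have $KR''=2$, so $R''$ has a component $\Gamma$ with $K\Gamma>0$. It satisfies $\Gamma^2\le0$ and $R\Gamma=R'\Gamma=3K\Gamma$. Then \eqref{klein} gives $6K\Gamma\le K\Gamma+\Gamma^2+4\le K\Gamma+4$, a contradiction.
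\end{proof}

\subsection{Numerical Godeaux surfaces.}
Now let $K^2=1$ and $p_g=0$. Let $F,F'$ be two distinct pencils, and let primes denote the objects attached to $F'$. By \eqref{3K} and \eqref{zbound},
\begin{equation}\label{god}
3K\sim R+F+Z\sim R'+F'+Z',\qquad z,z'\le2 .
\end{equation}

\begin{proposition}\label{nocommute}
The involutions $\sigma$ and $\sigma'$ do not commute.
\end{proposition}
\begin{proof}
Suppose that they do. Let $R''$ be the fixed curve of $\tau=\sigma\sigma'\in G$.

\emph{Step 1: the curves $R',R''$ are vertical for $F$, and $R,R''$ are vertical for $F'$.}
For each of the three involutions, one eigenspace in $H^0(3K)$ is
\[
H^0(3K_W+2L)=H^0\Big(K_W+D+\sum N_j\Big)=H^0(K_W+D).
\]
It has dimension 2 by \eqref{adj}, while $h^0(3K)=4$. So all three traces vanish, and $H^0(3K)$ is the regular representation of $\langle\sigma,\sigma'\rangle$. For $\sigma$ this eigenspace defines the system $R+Z+|F|$, and $\sigma'$ has both eigenvalues on it. Hence $\sigma'$ and $\tau$ act non-trivially on the base of $F$. Likewise $\sigma$ and $\tau$ act non-trivially on the base of $F'$. The claim follows.

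By \eqref{fix} we have $KR''=1$. So $R''$ has a unique component $\Gamma$ with $K\Gamma=1$, and it is $\sigma$-invariant. Being vertical, it is either elliptic with $\Gamma^2=-1$ or rational with $\Gamma^2=-3$. Let $F_0$ and $F_0'$ be the fibres that contain it.

\emph{Step 2: $\Gamma$ is rational and $Z\Gamma=Z'\Gamma=2$.}
The involution $\tau$ fixes $\Gamma$ pointwise and changes the sign of a local parameter on the base. So $\Gamma$ has odd multiplicity in $F_0$, and this multiplicity is 1 because $KF_0=2$. Thus
\begin{equation}\label{rest}
(F_0-\Gamma)\Gamma=-\Gamma^2 ,
\end{equation}
and the same holds for $F_0'$.

Let $\gamma\subset W$ be the image of $\Gamma$. It is not contracted by $\psi$, since $D\gamma>0$. Put $a_i=e_i\gamma\ge0$, so that $Z_i\Gamma=2a_i$. As $\psi^*\psi_*\gamma=\gamma+\sum a_ie_i$, we have $F_0-\Gamma\ge\sum a_iZ_i$. Therefore
\[
Z\Gamma=2\sum a_i\le2\sum a_i^2\le-\Gamma^2 .
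\]
In the same way $Z'\Gamma$ is even and at most $-\Gamma^2$. On the other hand, \eqref{god} and \eqref{klein} give
\[
6-Z\Gamma-Z'\Gamma=R\Gamma+R'\Gamma\le2g(\Gamma)+2 .
\]
If $\Gamma$ is elliptic this reads $6\le4$. So $\Gamma$ is rational, and $Z\Gamma=Z'\Gamma=2$.

We may thus assume that $a_1=1$ and that the other $a_i$ vanishes, if there is one. Then $e_1$ is the exceptional divisor over a point $p\in\psi(\gamma)$. Since $z\le2$, it is either a $(-1)$-curve, or the sum of a $(-2)$-curve that meets $\gamma$ and a $(-1)$-curve that does not. The $(-1)$-curve has intersection 2 with $B$, and the $(-2)$-curve is disjoint from the branch locus. So $Z_1$ is reduced and connected, and it meets $R$.

No other component of the fibre of $W_0$ passes through $p$. Otherwise we would have $F_0-\Gamma\ge2Z_1$, against \eqref{rest}. Hence \emph{$Z_1$ is a connected component of the support of $F_0-\Gamma$}. In the same way we get a reduced connected curve $Z_1'$ with $Z_1'\Gamma=2$ that meets $R'$ and is a connected component of the support of $F_0'-\Gamma$.

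\emph{Step 3: $Z_1\cap R'=\emptyset$, and likewise $Z_1'\cap R=\emptyset$.}
Suppose that a component $\theta$ of $R'$ meets $Z_1$. It is vertical for $F$ and different from $\Gamma$, so it lies in $Z_1$. A point of $\theta\cap\Gamma$ would be an isolated fixed point of $\sigma$, and $Z_1$ contains no such point by Lemma \ref{contract}, $c)$. So $\theta\cap\Gamma=\emptyset$.

It follows that $e_1$ is reducible and that $\theta$ lies over its $(-1)$-curve. The $(-2)$-curve of $e_1$ splits into two disjoint curves $\theta_1,\theta_2$, which are exchanged by $\sigma$. Each of them meets $\Gamma$ at a point through which no other component of $F_0$ passes. So $\tau$ preserves each of them, and $\sigma'$ exchanges them. But $\theta$ meets $\theta_1\cup\theta_2$ and is fixed pointwise by $\sigma'$, a contradiction.

\emph{Step 4: conclusion.}
Let $\theta$ be any component of $Z_1$. By \eqref{god} and Step 3 we have $F'\theta+Z'\theta=0$. Since $Z'$ is effective and vertical for $F'$, this forces $F'\theta=0$. So $Z_1$ is vertical for $F'$. It meets $\Gamma$, hence it lies in $F_0'-\Gamma$.

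The connected curve $Z_1$ meets $R$, while $Z_1'$ does not. So $Z_1$ is not contained in $Z_1'$, and the two curves are therefore disjoint. We get
\[
3=(F_0'-\Gamma)\Gamma\ge Z_1\Gamma+Z_1'\Gamma=4,
\]
a contradiction.
\end{proof}

It follows that $\rho=\sigma\sigma'$ has odd order. Indeed, if its order were $2a$, then $\sigma\rho^a$ would be conjugate to $\sigma$ or to $\sigma'$. It would then be the involution of another pencil, and it commutes with $\sigma$.

Let $X$ be the canonical model of $S$. By Lemma \ref{K1}, $b)$ the pencil $|2K_X|$ has no fixed curve. So its base scheme is finite of length 4.

\begin{lemma}\label{five}
The base scheme of $|2K_X|$ consists of four distinct smooth points of $X$. The automorphism $\rho$ has order $5$ and fixes each of them, while $\sigma$ fixes none of them. Moreover $\nu(S)\le5$.
\end{lemma}
\begin{proof}
Let $x$ be a base point of length $\ell$, with stabilizer $G_x\subset G$. Choose a local generator $\omega$ of $K_X$ on which $G_x$ acts by a character $w$. Write a basis of $H^0(2K)$ as $f_1\omega^2,f_2\omega^2$. Then $G_x$ acts on both $f_i$ by $w^{-2}$. We draw three consequences.
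\begin{itemize}
\item[(1)] The map $(f_1,f_2):(X,x)\to(\mathbb C^2,0)$ has degree $\ell$ and is invariant under $\ker w^2$. So the order of $\ker w^2$ divides $\ell$. This kernel contains every involution of $G_x$.
\item[(2)] If $\ell=1$, then $x$ is smooth and $f_1,f_2$ are coordinates. So $w=w^{-4}$, and $|G_x|$ divides 5.
\item[(3)] If $\ell=2$ and $x$ is smooth, we may take $f_1$ as a coordinate and choose a second coordinate $u$ with character $w^3$. The restriction of $f_2$ to $f_1=0$ has order 2 in $u$. So $w^6=w^{-2}$, and $|G_x|$ divides 8.
\end{itemize}

Consider the partition of 4 given by the lengths. The partition $3+1$ is excluded by (1), since $\sigma$ would fix both points. For $4$ and $2+1+1$, the point of largest length is fixed by $\sigma$ and $\sigma'$. By (1) the order of $\rho$ would then divide 4, which it does not.

For $2+2$ both points are fixed by $\rho$, so they are singular points of $X$ by (3). On $S$ we then have $|2K|=|M|+Y$, where $KY=0$ and $Y$ has two connected components. Thus $KM=2$ and $M^2=4+Y^2\le0$. By Lemma \ref{K1}, $|M|$ is a genus 2 pencil. The group $G$ preserves each of its members, so its involution commutes with both $\sigma$ and $\sigma'$. This contradicts Proposition \ref{nocommute}.

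So there are four points of length 1, and by (1) none is fixed by $\sigma$. Since $\rho$ has odd order, it fixes one of them. By (2) it has order 5, and hence it fixes all four. Finally, keep $F$ and $x$ fixed and let $F'$ vary. The elements $\sigma\sigma'$ are distinct and lie in $G_x$, so $\nu(S)\le5$.
\end{proof}

\begin{proposition}\label{fermat}
The surface $S$ is isomorphic to $S_G$.
\end{proposition}
\begin{proof}
A general $M\in|2K_X|$ is a smooth curve of genus 4, and $\rho$ acts on it with at least four fixed points. By the Hurwitz formula $M\to M/\rho$ is a cyclic cover of $\pp^1$, ramified exactly at the four base points. Write it as $y^5=\prod_{i=1}^4(t-t_i)^{a_i}$. The involution $\sigma$ conjugates $\rho$ to $\rho^{-1}$ and fixes no base point. So the exponents are $a,-a,b,-b$ modulo 5.

Suppose that $b\equiv\pm a$. Then we can write the equation as $y^5=r(t)$ with $r$ a rational function of degree 2, so $M$ is hyperelliptic. The hyperelliptic involutions of the curves $M$ define an involution of $S$. It has at least six fixed points on $M$ outside the base locus, so its fixed curve has canonical degree at least 3. But this degree is at most 1 by \eqref{fix}.

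We may therefore number the base points $P_1,\dots,P_4$ so that $a_i=i$. For $j=1,\dots,4$, the differential $\prod_i(t-t_i)^{\lfloor ij/5\rfloor}\,dt/y^j$ is an eigenvector of $\rho$. The four eigenvalues are distinct, and the four divisors are
\begin{equation}\label{div}
3P_1+2P_2+P_3,\quad 3P_3+2P_1+P_4,\quad 3P_2+2P_4+P_1,\quad 3P_4+2P_3+P_2 .
\end{equation}
Since $p_g=q=0$, restriction gives an equivariant isomorphism $H^0(3K_X)\to H^0(K_M)$. So there are four divisors $Y_1,\dots,Y_4\in|3K_X|$ that cut out \eqref{div} on the general $M$.

Each component of $Y_j$ meets the general $M$ only at base points, so it lies in a member of $|2K_X|$. All members are smooth at the $P_i$, and any two are transversal there. So a component of a member either has canonical degree 2 and contains all the $P_i$, or has canonical degree 1 and contains exactly two of them. By \eqref{div},
\[
Y_1=A+A'+E_1,
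\]
where $A$ and $A'$, which may be equal, pass through $P_1,P_2$, and $E_1$ passes through $P_1,P_3$.

The curve $E_1$ is not in the same member as $A$ or $A'$, since the members are smooth at $P_1$. So it meets each of them only at $P_1$, transversally. Hence $E_1$ is a Cartier divisor, and $E_1^2=3K_XE_1-2=1$. By the index theorem $E_1\equiv K_X$.

In the same way $Y_2,Y_3,Y_4$ contain Cartier divisors $E_2,E_3,E_4\equiv K_X$, passing through $\{P_3,P_4\}$, $\{P_2,P_1\}$, $\{P_4,P_2\}$ respectively. The four curves $E_j$ are distinct. By Lemma \ref{K1}, $a)$ and since $p_g=0$, the four torsion classes $E_j-K_X$ are distinct and non-zero. By (K6), $X$ is the quotient of a quintic $Q\subset\pp^3$ by $x_i\mapsto\zeta^ix_i$.

The lifts of $\langle\rho\rangle$ to $Q$ form a group $H$ of order 25, which acts faithfully on $H^0(K_Q)$. It is abelian and contains the covering group, so it acts diagonally on the $x_i$. It fixes $x_1x_4$ and $x_2x_3$, which span $H^0(2K_X)$. So its elements have the form $\mathrm{diag}(\alpha,\beta,\beta^{-1},\alpha^{-1})$.

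The equation of $Q$ is semi-invariant under $H$. It contains every $x_i^5$, because the covering group acts freely. Hence $\alpha^{10}=\beta^{10}=1$, and $H$ consists of all these matrices with $\alpha^5=\beta^5=1$. The only monomials of degree 5 invariant under $H$ are the $x_i^5$. After rescaling the coordinates, $Q$ is the Fermat quintic.
\end{proof}

This proves all the upper bounds in Theorems \ref{main} and \ref{pg0}.

\section{Surfaces with the largest number of pencils}

To finish the proofs of both theorems we show that every bound is attained. We use the following remark. Let $W$ be a weak del Pezzo surface of degree at least 2, and let $C$ be a class with $C^2=0$ and $K_WC=-2$ that is orthogonal to all the $(-2)$-curves. Then $C$ is the class of a ruling. Indeed, $C$ is effective by Riemann--Roch. If $Ce<0$ for a $(-1)$-curve $e$, then $(C-e)^2\ge1$ and $-K_W(C-e)=1$, against the index theorem. So $C$ is nef, and the claim follows.

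\subsection*{Case A) $K^2=p_g-1$.}
By Proposition \ref{count}, the double plane branched along eight general lines has 28 pencils.

Next let $q_1,\dots,q_5$ be general binary quadratic forms. The 20 roots of the forms $q_i-q_j$ are distinct. So the minimal resolution of
\[
z^2=\prod_{i=1}^5\big(y-q_i(x_0,x_1)\big)\qquad\text{in }\pp(1,1,2,5)
\]
has 191 pencils.

\subsection*{Case B) $K^2=p_g=2,3,4$.}
Consider the following weak del Pezzo surfaces $W$. In each case the $N_j$ are all the $(-2)$-curves.
\begin{itemize}
\item[-] Degree 8: $\pp^1\times\pp^1$, with its rulings $f$ and $s$.
\item[-] Degree 6: the plane, with line class $l$, blown up at three collinear points. Here $N_1=l-e_1-e_2-e_3$, and the three classes $l-e_i$ are rulings orthogonal to it.
\item[-] Degree 4: $\pp^1\times\pp^1$ blown up at two general points on each of two members of $|f|$. Here $N_1=f-e_1-e_2$ and $N_2=f-e_3-e_4$. The six classes $f$, $-K_W-f$ and $s+f-e_i-e_j$, with $i\in\{1,2\}$ and $j\in\{3,4\}$, are rulings orthogonal to both.
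\end{itemize}
In each case $K_W+\sum N_j$ is divisible by 2. Take a general $B\in|-3K_W|$, form the double cover branched along $B+\sum N_j$, and contract the $(-1)$-curves over the $N_j$.

On the resulting surface $S$, the class $2K$ is induced by $-K_W$. So $S$ is minimal of general type with $K^2=\frac12K_W^2$. Each of the listed rulings meets the branch curve in six points, and so gives a genus 2 pencil. By \eqref{adj} and (K1) we have $p_g=K^2$ and $q=0$.

\subsection*{Case C) $p_g=1$, $q=0$.}
Let $S$ be the $\zz_2^2$-cover of $\pp^2$ branched along a general line $\Delta_0$ and two general cubics $\Delta_1,\Delta_2$. This is Kynev's surface, which has $K^2=p_g=1$ (see \cite{C1}).

Let $W$ be the minimal resolution of the intermediate double plane branched along $\Delta_0+\Delta_1$. It is a weak del Pezzo surface of degree 2 with exactly three $(-2)$-curves $N_j$. Pulling back $\Delta_0$ shows that $K_W+N_1+N_2+N_3$ is divisible by 2.

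Consider the system $A_1+D_4$ of the roots orthogonal to $N_1$ and $N_2$. Each of its roots has even intersection with $N_3$, so $N_3$ lies in the summand $A_1$. Hence there are 24 roots $\alpha$ orthogonal to all the $N_j$, and each class $\alpha-K_W$ is a ruling. It meets the preimage of $\Delta_2$ in six points, so it gives a genus 2 pencil on $S$. Exchanging the two cubics gives 24 further pencils with a different involution. Thus $\nu(S)=48$.

For $K^2=2$, take the $\zz_2^2$-cover of $\pp^1\times\pp^1$ branched along general curves of bidegrees $(3,1)$, $(1,3)$ and $(1,1)$. The class $2K$ is the pull-back of $\calO(1,1)$, and $K^2=2$, $p_g=1$, $q=0$. A general fibre of either ruling contains five branch points, so its preimage is a connected curve of genus 2.

\subsection*{Case D) $q>0$.}
A product of two curves of genus 2 has two pencils. Let $E,E'$ be elliptic curves. The resolved double cover of $E\times\pp^1$ branched along two copies of $\pp^1$ and six copies of $E$ has two pencils. So does the resolved double cover of $E\times E'$ branched along two fibres of each projection. Their invariants are $(4,2,1)$ and $(4,2,2)$, as in Lemma \ref{index}.

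For $(2,1,1)$ we use genus 2 curves with an elliptic quotient of degree 3, in the spirit of \cite{X2}. Let $C\to E$ be a triple cover with $g(C)=2$. By \cite{Mir}, $C$ embeds in a ruled surface $P=\pp(V)$ over $E$, with $\deg V=1$. Its class is $3H-f$, where $H$ is the tautological class and $f$ is a fibre. If $V$ had a quotient line bundle of degree $a\le0$, the corresponding section would have intersection $3a-1<0$ with $C$. So $V$ is indecomposable and $H$ is ample.

By Riemann--Roch, $C$ moves in a pencil. Resolve its base points, and take the double cover $S$ branched along two general members. The canonical class of $S$ is the pull-back of $K_P+C\equiv H$. So $S$ is minimal with $K^2=2$ and $\chi=1$, and $p_g=q=1$ by (K1). Both the pencil and the ruling of $P$ induce genus 2 pencils on $S$.

\subsection*{Case E) $p_g=0$.}
The Fermat quintic contains the 25 lines
\[
x_4=-\zeta^ax_1,\qquad x_3=-\zeta^bx_2 .
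\]
The generator of $\zz_5$ sends $(a,b)$ to $(a+3,b+1)$. So there are five orbits, each made of five disjoint lines. Their images are smooth rational curves $\Gamma_0,\dots,\Gamma_4\subset S_G$ with $K\Gamma_i=1$ and $\Gamma_i^2=-3$. The automorphism $x_1\mapsto\zeta x_1$ permutes them transitively.

The invariant cubics $x_1^2x_3+x_2x_4^2$ and $x_1x_2^2+x_3^2x_4$ vanish on the line $a=b=0$. So each $F_i=3K-\Gamma_i$ has $h^0(F_i)\ge2$, and $KF_i=2$, $F_i^2=0$. Since $K$ is ample, Lemma \ref{K1}, $b)$ shows that $|F_i|$ has no fixed part and is a genus 2 pencil. For $i\ne j$ we have $F_iF_j=3+\Gamma_i\Gamma_j>0$, so the five pencils are distinct.

This completes the proofs of Theorems \ref{main} and \ref{pg0}.

\section{Conclusion and remarks}

The number $\nu$ is a birational invariant. So Theorem \ref{main} and Proposition \ref{count} give the following statement, with no assumption of minimality.

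\begin{corollary}
A surface of general type has at most $191$ genus $2$ pencils. It has $191$ if and only if it is birational to a double cover of a quadric cone branched at the vertex and along five plane sections as in Proposition \ref{count}, $b)$. If it has more than $48$, its minimal model has $K^2=1$ and $p_g=2$.
\end{corollary}

When the pencil is unique, every automorphism preserves it. Theorem \ref{pg0} therefore has the following consequence.

\begin{corollary}
Let $S\not\cong S_G$ be a minimal surface of general type with $p_g=0$ and a genus $2$ pencil. Then $\mathrm{Aut}(S)$ preserves the pencil, and the involution of the pencil is central in $\mathrm{Aut}(S)$.
\end{corollary}

For the surfaces considered in \cite{CR}, Proposition \ref{same} and Lemma \ref{few} say when the number of pencils can exceed 24.

\begin{corollary}
If $K^2=p_g=1$ and $\nu(S)>24$, then the bicanonical map is a Galois cover with group $\zz_2^2$.
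\end{corollary}

\begin{remark}
In Case C the covering involution of the double plane exchanges the rulings $\alpha-K_W$ and $-\alpha-K_W$. So the 24 pencils with a given involution form 12 pairs, and the two pencils of a pair have the same family of plane conics as their bicanonical image. Our numbers count pencils on $S$, and not these families of conics.
\end{remark}

\end{document}
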